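\documentclass[12pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathrm{D^b}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
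\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Qbar}{\overline{\bQ}}

\begin{document}

\title[Potential density and derived equivalences]{Potential density of rational points \\ and derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct derived equivalent smooth projective threefolds over $\bQ(u,v)$ and over $\bC(v)$ such that rational points are Zariski dense on one, but are not dense on the other over any finitely generated extension. Thus potential density is not a derived invariant.
\end{abstract}

\maketitle

\section{Introduction}

Rational points on a variety $X$ over a field $K$ are \emph{potentially dense} if $X(K')$ is Zariski dense for some finite extension $K'$ of $K$. Hassett and Tschinkel~\cite{ht} asked whether the existence or the density of rational points passes from a K3 surface to a derived equivalent one. We consider the form of this problem in which the varieties are arbitrary and the ground field may be enlarged.

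\begin{question}
Let $X$ and $Y$ be smooth projective varieties over a field $K$, related by a $K$-linear equivalence
\[
\Db(X) \simeq \Db(Y).
\]
If rational points are potentially dense on $X$, must the same be true of $Y$?
\end{question}

Over a fixed ground field, the corresponding statement fails. Addington, Antieau, Frei, and Honigs~\cite{aafh} found abelian varieties and hyperk\"ahler fourfolds which have rational points and are derived equivalent to varieties without any. These examples do not decide the question; for instance, their abelian varieties become isomorphic to their partners after a finite extension. In dimension at most $2$ and characteristic $0$ the answer is positive, except possibly for K3 surfaces (Remark~\ref{remark-surfaces}). We show that in every higher dimension the answer is negative.

Our examples come from a fibration $S \to \bP^1$ in curves of genus $2$, defined over $\bQ$. Let $B$ be a smooth projective curve over a field $K$ of characteristic $0$, and let $\phi \colon B \to \bP^1$ be a finite map whose branch points are transcendental over $\bQ$. Let $X \to B$ and $Y \to B$ be the compactified Jacobians of degrees $0$ and $1$ of the pullback of $S$ to $B$. They are smooth projective threefolds.

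\begin{theorem}
\label{theorem-equivalence}
The threefolds $X$ and $Y$ are derived equivalent over $K$.
\end{theorem}

This is a variant of known results. It follows from Arinkin's autoduality theorem~\cite{arinkin} by the kind of descent used in~\cite{adm} and~\cite{aafh}, and we include the argument for our family.

We choose $S$ so that the sections of $X \to B$ are dense, while the degree $1$ Jacobian of $S \to \bP^1$ has no section even over $\Qbar$. Any given fiber of $Y \to B$ acquires points over a finite extension of $K$. The difficulty is to prevent a single extension from doing this for infinitely many fibers. Our main result says that a suitable $B$ achieves this.

\begin{theorem}
\label{theorem-main}
Over $\bQ(u,v)$, let $B$ be the genus $1$ curve $w^2 = (s-v)(s^3+1)$, and let $\phi = s+u$. Then:
\begin{enumerate}
\item $X$ and $Y$ are derived equivalent over $\bQ(u,v)$,
\item the $\bQ(u,v)$-points of $X$ are Zariski dense,
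\item for every field $k_0 \supset \bQ(u)$ and every finitely generated extension $K$ of the rational function field $k_0(v)$, the set $Y(K)$ lies in finitely many fibers of $Y \to B$.
\end{enumerate}
\end{theorem}

Taking products with projective spaces, we get a negative answer in each dimension $\geq 3$ over every finitely generated extension of $\bQ$ of transcendence degree at least $2$, and over the function field of every positive-dimensional variety over $\bC$, $\bR$, or $\bQ_p$. The method needs two independent transcendentals, so it says nothing about number fields or about $\bQ(v)$. It does give a geometric counterpart over $\bC$.

\begin{theorem}
\label{theorem-curves}
There are derived equivalent smooth complex projective threefolds $X$ and $Y$ such that the union of the rational curves is Zariski dense in $X$ but not in $Y$.
\end{theorem}

The proofs differentiate a rational point with respect to the constants of the function field, as well as its variable. This forces a point of $Y$ whose image in $B$ has large height to come from a multisection defined over $\Qbar$. A ramification count then shows that the multisection is a section. The use of derivations to study rational points goes back to Manin~\cite{manin}, and our count is of the type introduced by Mason~\cite{mason}. Differentiating in the coefficients is modeled on the study of curves on very general hypersurfaces, as in~\cite{voisin}. The closest results we know on sections are those of Graber, Harris, Mazur, and Starr~\cite{ghms} and Graber and Starr~\cite{gs}, which concern restriction to a very general curve. Here we need a statement that holds simultaneously for infinitely many maps from an arbitrary fixed curve.


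\section{Construction of the threefolds}
\label{section-construction}

\subsection{A family of genus $2$ curves}
Let $z$ be the coordinate on $\bP^1$. Given a fibration in curves $\pi \colon S \to \bP^1$ over $\bQ$, we write $J^d$ for the degree $d$ component of the Picard scheme of its generic fiber, regarded as a variety over $\Qbar(z)$.

\begin{proposition}
\label{proposition-family}
There is a smooth projective surface $S$ over $\bQ$ and a morphism $\pi \colon S \to \bP^1$ with the following properties.
\begin{enumerate}
\item Each geometric fiber is an integral curve of arithmetic genus $2$, which is smooth or has a single node.
\item $R^1\pi_*\cO_S \cong \cO(-3)^{\oplus 2}$.
\item $J^1$ has no $\Qbar(z)$-point.
\item Some line bundle on $S$ has degree $0$ on the fibers and generates a Zariski dense subgroup of $J^0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bF_1$ be the blowup of $\bP^2$ at $[0:0:1]$, with line class $H$ and exceptional class $E$. The class $A = 4H - 2E$ is very ample. Its members have arithmetic genus $2$ and equations
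\[
a_2(x_0,x_1)\, x_2^2 + a_3(x_0,x_1)\, x_2 + a_4(x_0,x_1) = 0, \qquad \deg a_i = i.
\]
We take for $S$ a smooth divisor in the system $|A \boxtimes \cO(3)|$ on $T = \bF_1 \times \bP^1$, and for $\pi$ the second projection. We show that (1) holds for general $S$, that (2) and (4) hold whenever (1) does, and that (3) holds for $S$ outside a thin set.

(1) The members of $|A|$ for which $a_2, a_3, a_4$ have a common zero form a subset of codimension $2$. By the theory of Lefschetz pencils, the members which are neither smooth nor $1$-nodal form a subset of codimension at least $2$. The fibers of a general $S$ avoid both subsets. Each of them is then a double cover of $\bP^1$ branched along the sextic $a_3^2 - 4a_2a_4$, whose roots are simple except for at most one double root. Such a curve is integral.

(2) Adjunction gives an exact sequence
\[
0 \to \omega_{\bF_1} \boxtimes \cO \to \cO(H-E) \boxtimes \cO(3) \to \omega_{S/\bP^1} \to 0.
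\]
Hence $\pi_*\omega_{S/\bP^1} \cong \cO(3)^{\oplus 2}$, and (2) follows by duality. We also find $h^0(\omega_S) = 4$.

(3) We follow an argument of Terasoma~\cite{terasoma}. Fix a prime $\ell$ and write
\[
H^2(S_{\Qbar}, \bQ_\ell(1)) = H^2(T_{\Qbar}, \bQ_\ell(1)) \oplus V,
\]
where $V$ is the vanishing cohomology. Let $\Pi$ be the arithmetic monodromy group of the universal smooth member of the linear system. It acts irreducibly on $V$, because the geometric monodromy group does~\cite[\S 5]{deligne}. By Hilbert irreducibility for $\ell$-adic Lie groups~\cite[\S 10.6]{serre}, the Galois image attached to $S$ is all of $\Pi$ when $S$ lies outside a thin set. The complement of a thin set is Zariski dense, so we may choose such an $S$ satisfying (1).

The subspace $V \cap (\NS(S_{\Qbar}) \otimes \bQ_\ell)$ is Galois stable, and it is not all of $V$ since $h^0(\omega_S) > 0$. So it is zero, and $\Pic(T)$ has finite index in $\NS(S_{\Qbar})$. By the Lefschetz hyperplane theorem, $H^2(T_{\bC},\bZ) \to H^2(S_{\bC},\bZ)$ is injective with torsion free cokernel. Thus $\NS(S_{\Qbar})$ is generated by $H$, $E$, and the class of a fiber. These have fiber degrees $4$, $2$, and $0$, so the generic fiber of $S_{\Qbar}$ has no line bundle of odd degree. The Brauer group of $\Qbar(z)$ vanishes by Tsen's theorem, so a $\Qbar(z)$-point of $J^1$ would be represented by such a line bundle.

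(4) The class $2E - H$ has fiber degree $0$. The fibers are integral and $\Pic(T)$ injects into $\NS(S_{\Qbar})$, so this class has infinite order in $J^0$. It remains to check that $J^0$ contains no elliptic curve defined over $\Qbar(z)$.

The branch curve of the double cover $S \to \bP^1 \times \bP^1$ is smooth and ample, hence geometrically irreducible. It has degree $6$ over the base of $\pi$, and by (1) its local monodromies are transpositions. So its monodromy group is the full symmetric group on $6$ letters. The $15$ nonzero points of $J^0[2]$ correspond to pairs of Weierstrass points, and therefore form one Galois orbit over $\Qbar(z)$. An elliptic curve in $J^0$ would give an invariant subset of size $3$.
\end{proof}

We fix such a surface $S$ for the rest of the paper.

\subsection{Compactified Jacobians}
\label{subsection-jacobians}
Let $K$ be a field of characteristic $0$ and $B$ a smooth, projective, geometrically connected curve over $K$. Let $\phi \colon B \to \bP^1_K$ be a finite morphism with no branch point in $\bP^1(\Qbar)$. The singular fibers of $\pi$ lie over $\bP^1(\Qbar)$, so the surface $C = S \times_{\bP^1} B$ is smooth. Set
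\[
X = \overline{\Pic}{}^{\,0}_{C/B}, \qquad Y = \overline{\Pic}{}^{\,1}_{C/B}.
\]
These are the projective $B$-schemes parametrizing torsion free sheaves of rank $1$ and degree $0$ or $1$ on the fibers of $C \to B$; see~\cite{ak}.

A relative compactified Jacobian is smooth if the base maps smoothly to the versal deformation space of the singularities of each fiber~\cite[\S B]{fgs}. This holds here, since $C$ is smooth and each fiber has at most one node. So $X$ and $Y$ are smooth, geometrically connected threefolds.

Let $X^\circ \subset X$ and $Y^\circ \subset Y$ be the open subsets parametrizing line bundles. Their complements are curves contained in the singular fibers. As $Y^\circ$ is a torsor under the smooth commutative $B$-group scheme $X^\circ$, its relative tangent bundle is pulled back from $B$. Since $Y \setminus Y^\circ$ has codimension $2$, the canonical bundle $\omega_Y$ is pulled back from $B$.


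\section{Derived equivalence of the threefolds}
\label{section-equivalence}

In this section we prove Theorem~\ref{theorem-equivalence} by writing down a kernel on $X \times_B Y$ and comparing it, \'etale locally on $B$, with the Poincar\'e sheaf.

\subsection{Conventions}
We write $\Db(X)$ for the bounded derived category of coherent sheaves. We use two standard facts about a Fourier--Mukai functor $\Phi \colon \Db(X) \to \Db(Y)$ between smooth projective varieties over a field $K$ of characteristic $0$. First, $\Phi$ is an equivalence if and only if its base change to $\overline{K}$ is one~\cite[Lemma 2.12]{orlov}. Second, when $K = \overline{K}$, the functor is an equivalence provided the following conditions hold for all closed points $x, x' \in X$ \cite[Theorems 5.1 and 5.4]{bridgeland}:
\begin{enumerate}
\item[(a)] $\Hom(\Phi \cO_x, \Phi \cO_x) = K$, and $\Ext^i(\Phi \cO_x, \Phi \cO_{x'}) = 0$ unless $x = x'$ and $0 \leq i \leq \dim X$,
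\item[(b)] $\Phi \cO_x \otimes \omega_Y \cong \Phi \cO_x$.
\end{enumerate}

\subsection{The Poincar\'e sheaf}
Suppose for the moment that $K = \overline{K}$. Let $B' \to B$ be an \'etale map such that $C' = C \times_B B'$ has a section $\sigma$ through its smooth locus over $B'$. Primes will denote base change to $B'$. There is then a universal sheaf on $C' \times_{B'} X'$, trivialized along $\sigma$. Write $\lambda(\cL) = \det R\Gamma(\cL)$ for the determinant of cohomology along the curves. The formula
\begin{equation}
\label{equation-poincare}
\cP_{(\cL,\cM)} = \lambda(\cL \otimes \cM) \otimes \lambda(\cL)^{-1} \otimes \lambda(\cM)^{-1} \otimes \lambda(\cO)
\end{equation}
defines a line bundle on the open subset of $X' \times_{B'} X'$ where at least one of $\cL$ and $\cM$ is invertible. Let $\overline{\cP}$ be its direct image on $X' \times_{B'} X'$. The following is \cite[Theorems A and C]{arinkin}, in its form for families of integral curves with planar singularities; see also~\cite[\S 3]{adm}.

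\begin{theorem}[Arinkin]
\label{theorem-arinkin}
The sheaf $\overline{\cP}$ is coherent and flat over both factors, and it is the kernel of an autoequivalence of $\Db(X')$.
\end{theorem}

\subsection{Proof of Theorem~\ref{theorem-equivalence}}
Let $K$ be arbitrary of characteristic $0$. The sheaves parametrized by $Y$ have Euler characteristic $0$, so scalars act trivially on their determinants of cohomology. Hence these determinants form a line bundle $\lambda_Y$ on $Y$, even if there is no universal sheaf. On the open subset
\[
W = (X^\circ \times_B Y) \cup (X \times_B Y^\circ) \subset X \times_B Y,
\]
tensor product gives a morphism $m \colon W \to Y$. Set
\[
\cQ = m^*\lambda_Y \otimes \pr_Y^*\lambda_Y^{-1},
\]
and let $\cK$ be the direct image of $\cQ$ on $X \times_B Y$. We claim that $\cK$ is the kernel of an equivalence $\Phi \colon \Db(X) \to \Db(Y)$. Its formation commutes with flat base change, so we may assume $K = \overline{K}$.

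Given a closed point $b \in B$, choose $B'$ and $\sigma$ as above, with exactly one point of $B'$ over $b$. Identify $X'$ with $Y'$ by $\cM \mapsto \cM(\sigma)$. For a family $\cN$ of torsion free rank $1$ sheaves, we have $\lambda(\cN(\sigma)) \cong \lambda(\cN) \otimes \cN(\sigma)|_\sigma$. Since $\cL$ is trivialized along $\sigma$, this gives
\[
\cQ_{(\cL, \cM(\sigma))} \cong \lambda(\cL \otimes \cM) \otimes \lambda(\cM)^{-1}.
\]
By~\eqref{equation-poincare}, the pullback of $\cK$ to $B'$ therefore differs from $\overline{\cP}$ by a line bundle from the first factor. By Theorem~\ref{theorem-arinkin}, $\cK$ is coherent and flat over $X$, and it induces an equivalence over $B'$.

If $x$ lies over $b$, then $\Phi\cO_x$ is a sheaf on the fiber $Y_b$. Condition (b) follows, because $\omega_Y$ comes from $B$. Condition (a) is clear for points in different fibers. For two points over $b$, the Ext groups do not change on passing to $B'$, so (a) follows from the equivalence over $B'$. \qed

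\begin{remark}
\label{remark-surfaces}
Over an algebraically closed field of characteristic $0$, derived equivalent curves are isomorphic. By~\cite{bm, kawamata}, two nonisomorphic derived equivalent surfaces are K3 surfaces, isogenous abelian surfaces, or elliptic surfaces each of which is a relative Jacobian of some degree $d \geq 1$ of the other. In the last case, $x \mapsto \cO(dx)$ defines a dominant rational map. So apart from K3 surfaces, the two varieties dominate each other, and potential density passes between them.
\end{remark}


\section{Derivations and points on the fibers}
\label{section-derivations}

Throughout this section, $k$ is an algebraically closed field of characteristic $0$ and $u \in k$ is transcendental over $\bQ$. We fix a smooth connected projective curve $\Gamma$ over $k$, with function field $F$, and an element $v \in F \setminus k$. The degree of an element of $F$ means the degree of the corresponding map $\Gamma \to \bP^1_k$.

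\subsection{Derivations}
Choose a transcendence basis $(u_i)_{i \in I}$ of $k$ over $\bQ$ with $u_1 = u$, and put $u_0 = v$. The partial derivatives $\partial_i = \partial/\partial u_i$, for $i \in I \cup \{0\}$, extend uniquely to derivations of $F$. They preserve $k$ and vanish on $\Qbar$. The kernel of $\partial_0$ is $k$.

\begin{lemma}
\label{lemma-poles}
There is an effective divisor $\Delta$ on $\Gamma$ such that $\partial_i(\cO_\Gamma) \subset \cO_\Gamma(\Delta)$ for all $i$. If $F = k(v)$, we may take $\Delta = 0$.
\end{lemma}

\begin{proof}
The curve $\Gamma$ is covered by the spectra of two finitely generated $k$-algebras. Applying $\partial_i$ to their generators shows that each single $\partial_i$ has bounded poles. Moreover, $\Gamma$ and $v$ descend to the algebraic closure $k_1$ of a field generated by finitely many of the $u_i$ with $i \in I$. The derivations $\partial_i$ for the other $i \in I$ vanish on the function field of the model over $k_1$ and preserve $k$, so they have no poles. For the last claim, note that every $\partial_i$ preserves $k[v]$ and $k[v^{-1}]$.
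\end{proof}

Fix such a divisor $\Delta = \sum \Delta_p \, p$. The Leibniz rule gives
\begin{equation}
\label{equation-order}
\ord_p(\partial_i g) \geq \ord_p(g) - 1 - \Delta_p \qquad \text{for } g \in F^\times.
\end{equation}
Let $Z$ be a smooth variety over $\Qbar$ and $f \colon \Gamma \to Z$ a morphism of $\Qbar$-schemes, or equivalently a $k$-morphism $\Gamma \to Z_k$. Pulling back functions and applying $\partial_i$ is a $\Qbar$-linear derivation, and so defines a section
\[
\partial_i f \in H^0(\Gamma, f^*T_Z \otimes \cO(\Delta)).
\]
These sections satisfy the chain rule $\partial_i(\psi \circ f) = d\psi(\partial_i f)$ for every morphism $\psi$ of smooth varieties over $\Qbar$.

\subsection{Conditions excluding points}
Let $z \in F \setminus k$. We regard $z$ as a morphism $\Gamma \to \bP^1_{\Qbar}$, and $F$ as an extension of the function field $\Qbar(z)$ over which the $J^d$ are defined. Let $F_z$ be the algebraic closure of $\Qbar(z)$ in $F$. The first lemma limits the field of definition of a point of $J^1$.

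\begin{lemma}
\label{lemma-descent}
If $\deg z > 2 \deg \Delta$, then $J^1(F) = J^1(F_z)$.
\end{lemma}

\begin{proof}
Let $y \in J^1(F)$, and set $P = 2y - \omega \in J^0(F)$, where $\omega$ is the canonical class of the generic fiber of $\pi$. Let $q \colon \cJ \to \bP^1_{\Qbar}$ be the relative $\Pic^0$ of $\pi$. By Proposition~\ref{proposition-family}(1) it is a semiabelian scheme. So its pullback along $z$ is the identity component of the N\'eron model of $J^0_F$ over $\Gamma$ \cite[\S 7.4, Proposition 3]{blr}. Hence for some $N \geq 1$, the point $NP$ extends to a morphism $f \colon \Gamma \to \cJ$ with $q \circ f = z$.

For each $i$, consider
\[
\eta_i = \partial_0 z \otimes \partial_i f - \partial_i z \otimes \partial_0 f \in H^0(\Gamma, z^*T_{\bP^1} \otimes f^*T_{\cJ} \otimes \cO(2\Delta)).
\]
By the chain rule, $dq$ annihilates $\eta_i$. The morphism $q$ is smooth, with relative tangent bundle $q^*R^1\pi_*\cO_S \cong q^*\cO(-3)^{\oplus 2}$. Therefore $\eta_i$ is a section of
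\[
\bigl(z^*\cO(-1) \otimes \cO(2\Delta)\bigr)^{\oplus 2}.
\]
The line bundle appearing here has negative degree, so $\eta_i = 0$.

Let $h \in F$ be the pullback of a regular function on an open subset of $\cJ$ meeting the image of $f$. We have shown that $\partial_0 z \cdot \partial_i h = \partial_i z \cdot \partial_0 h$ for all $i$. The $du_i$ form a basis of $\Omega_{F/\bQ}$ and $\partial_0 z \neq 0$, so $dh$ is a multiple of $dz$. In characteristic $0$ this implies that $h$ is algebraic over $\bQ(z)$. Thus $NP \in J^0(F_z)$.

The morphism $J^1 \to J^0$ given by $y \mapsto N(2y - \omega)$ is finite, so $y$ is algebraic over $F_z$. As $F_z$ is algebraically closed in $F$, we conclude that $y \in J^1(F_z)$.
\end{proof}

The second lemma computes $F_z$ when $z$ comes from the curve in Theorem~\ref{theorem-main}. Let $\Sigma \subset \Gamma$ be the finite set of zeros and poles of $v^3+1$.

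\begin{lemma}
\label{lemma-closed}
Suppose $s, w \in F$ satisfy $w^2 = (s-v)(s^3+1)$, and set $z = s+u$. If
\[
\deg s > 4 \deg \Delta + 2 |\Sigma|,
\]
then $F_z = \Qbar(z)$.
\end{lemma}

\begin{proof}
Write $n = \deg s = \deg z$, and suppose $F_z \neq \Qbar(z)$. Then $z = \psi \circ x$, where $\psi \colon M \to \bP^1$ is a map of degree $e \geq 2$ from a smooth connected projective curve over $\Qbar$, and $x \colon \Gamma \to M_k$ has degree $n/e$. Let $G$ be the pullback by $x$ of the ramification divisor of $\psi$. By Riemann--Hurwitz,
\begin{equation}
\label{equation-lower}
\deg G \geq \frac{n}{e}(2e-2) \geq n.
\end{equation}
By the chain rule, every $\partial_i z$ vanishes along $G$ as a section of $z^*T_{\bP^1} \otimes \cO(\Delta)$. In particular, if $D$ is the zero divisor of the nonzero section $\partial_0 z$, then
\[
D \geq G \quad \text{and} \quad \deg D = 2n + \deg \Delta.
\]
We will show that most of $D$ lies outside $G$.

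Let $\Xi$ be the set of zeros of $s^3+1$. For $p \in \Xi$, put $a = s(p) \in \Qbar$ and $m_p = \ord_p(s-a)$. Then $\sum_{p \in \Xi} m_p = 3n$. We claim that
\begin{equation}
\label{equation-local}
D_p - G_p \geq m_p - 1 - \Delta_p.
\end{equation}
Since $D \geq G$, we may assume that the right side is positive. As elements of $F$,
\[
\partial_0 z = \partial_0(s-a) \quad \text{and} \quad \partial_1 z = 1 + \partial_1(s-a).
\]
Because $z$ is regular at $p$, the order of the section $\partial_i z$ at $p$ is the order of the corresponding function plus $\Delta_p$. By~\eqref{equation-order}, the first equation gives $D_p \geq m_p - 1$. The second shows that the function $\partial_1 z$ is a unit at $p$, so $G_p \leq \Delta_p$. This proves~\eqref{equation-local}.

If $p \in \Xi$ does not lie in $\Sigma$, then $s - v$ is a unit at $p$, so $m_p = 2\ord_p(w)$ is even. Hence $|\Xi| \leq 3n/2 + |\Sigma|$. Summing~\eqref{equation-local} over $\Xi$ and using $D \geq G$ elsewhere, we obtain
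\[
2n + \deg\Delta - \deg G \geq 3n - |\Xi| - \deg\Delta \geq \frac{3n}{2} - |\Sigma| - \deg\Delta.
\]
Together with~\eqref{equation-lower}, this gives $n \leq 4\deg\Delta + 2|\Sigma|$, contrary to assumption.
\end{proof}


\section{Proofs of Theorems~\ref{theorem-main} and~\ref{theorem-curves}}
\label{section-proofs}

For any $B$ as in Section~\ref{subsection-jacobians}, the powers of the line bundle in Proposition~\ref{proposition-family}(4) give sections of $X \to B$. They are defined over the ground field, and their union is Zariski dense in $X$. We use this in both examples.

\subsection{Example over $\bQ(u,v)$}
Let $B$ be the smooth projective model of
\[
w^2 = (s-v)(s^3+1),
\]
and let $\phi = s+u$. The branch points of $\phi$ are $u+v$ and the three points $u + a$ with $a^3 = -1$. All four are transcendental over $\bQ$. So Section~\ref{subsection-jacobians} applies, and Theorem~\ref{theorem-equivalence} gives part (1) of Theorem~\ref{theorem-main}.

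\begin{lemma}
\label{lemma-base}
The curve $B$ is an elliptic curve defined over $\bQ(v)$, with nonconstant $j$-invariant and a $\bQ(v)$-point of infinite order.
\end{lemma}

\begin{proof}
The cross ratio of $v$ and the three cube roots of $-1$ is nonconstant, hence so is $j$. In the coordinates $\xi = 1/(s-v)$ and $\zeta = w\xi^2$, the equation of $B$ is
\[
\zeta^2 = (v\xi+1)^3 + \xi^3.
\]
Take the point at infinity as origin, and let $Q = (0,1)$. The curve has good reduction $\zeta^2 = \xi^3+1$ at $v=0$, where $Q$ has order $3$. Reduction is injective on torsion, so if $Q$ were torsion it would be a flex. But the tangent line $\zeta = 1 + \frac{3}{2}v\xi$ meets the curve where $\frac{3}{4}v^2\xi^2 + (v^3+1)\xi^3 = 0$, hence only with multiplicity $2$ at $Q$.
\end{proof}

By the lemma, $B$ has infinitely many $\bQ(u,v)$-points. Their images under the sections described above are dense in $X$. This proves part (2).

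For part (3), let $K$ be finitely generated over $k_0(v)$. Extend $v$ to a transcendence basis of $K$ over $k_0$, and let $k$ be the algebraic closure of the field generated over $k_0$ by the other basis elements. Then $K$ is contained in a finite extension $F$ of $k(v)$, and we are in the setting of Section~\ref{section-derivations}. It suffices to prove that $Y(F)$ has finite image in $B(F)$.

Let $t = (s,w) \in B(F)$ be a point with $\deg s > 4\deg\Delta + 2|\Sigma|$, and put $z = \phi(t) = s + u$. The fiber of $Y$ over $t$ is the base change of $J^1$ along $\Qbar(z) \subset F$. Lemma~\ref{lemma-descent}, Lemma~\ref{lemma-closed}, and Proposition~\ref{proposition-family}(3) give in turn
\[
Y_t(F) = J^1(F_z) = J^1(\Qbar(z)) = \emptyset.
\]
So, apart from the two points with $s = \infty$, the degree of $s$ is bounded on the image of $Y(F)$. The degree of the Weierstrass coordinate $(v^3+1)\xi$ is then bounded as well. An elliptic curve over $F$ whose $j$-invariant is not in $k$ has only finitely many $F$-points of bounded height~\cite[Theorem III.5.4]{silverman}. By Lemma~\ref{lemma-base}, this completes the proof of Theorem~\ref{theorem-main}. \qed

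\subsection{Example over $\bC$}
Fix a transcendental number $u \in \bC$. Let $B = \bP^1_{\bC}$, with coordinate $t$, and set
\[
\phi = u + \frac{1}{t^3-1}.
\]
This is a cyclic triple cover branched over $u$ and $u-1$. By Theorem~\ref{theorem-equivalence} the resulting threefolds $X$ and $Y$ are derived equivalent. The sections of $X \to B$ are rational curves with dense union.

Suppose a rational curve in $Y$ dominates $B$. Write $F = \bC(v)$ for its function field, and $z \in F$ for the pullback of $\phi$. The curve defines a point of $J^1(F)$. By Lemma~\ref{lemma-poles} we may take $\Delta = 0$, so Lemma~\ref{lemma-descent} shows that this point is defined over $F_z$. By Proposition~\ref{proposition-family}(3), we must have $F_z \neq \Qbar(z)$. Thus $z$ factors through a map $\psi \colon M \to \bP^1$ of degree $e \geq 2$ from a smooth connected projective curve over $\Qbar$, and we obtain a nonconstant map
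\[
\bP^1_{\bC} \to M_{\bC} \times_{\bP^1} B.
\]
Since $\psi$ is unramified over $u$ and $u-1$, the target is a smooth triple cover of $M_{\bC}$, totally ramified at $2e$ points. It is therefore connected, and its genus $g$ satisfies $2g - 2 \geq -6 + 4e > 0$. This is a contradiction.

Hence every rational curve in $Y$ lies in a fiber of $Y \to B$. The smooth fibers are abelian surfaces, so all rational curves lie in the finitely many singular fibers. This proves Theorem~\ref{theorem-curves}. \qed


\end{document}
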